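\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm, right=25mm, top=30mm, bottom=30mm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ber}{\mathrm{Ber}}

\title{Discrete Hammersley's processes with three boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sepp\"al\"ainen's laws of large numbers for the longest increasing and non-decreasing subsequences of a Bernoulli field. The lower bound comes from one deterministic inequality between three linear boundary conditions on the same finite box. A single argument covers both models and all directions, including the flat parts of the limit shape. It uses neither subadditivity, nor Legendre inversion, nor tail estimates on optimal paths.
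\end{abstract}

\section{Introduction}

Ulam's problem asks for the length of the longest increasing subsequence of a uniform permutation of size $n$. Hammersley \cite{Ham} translated it into a question on Poisson points in a square and showed that this length is asymptotic to $c\sqrt n$. The value $c=2$ is due to Logan and Shepp \cite{LS} and to Vershik and Kerov \cite{VK}. Probabilistic proofs came later, through a particle system on the line \cite{AD} and through its stationary version in the quadrant, which has \emph{sources} and \emph{sinks} on the axes \cite{CG05}.

This note is about two lattice versions of the problem. Fix $p\in[0,1]$ and let $\xi$ be a random subset of $\{1,2,\dots\}^2$ which contains each site with probability $p$, independently. Consider the sequences $(x_1,y_1),\dots,(x_k,y_k)$ of points of $\xi\cap([1,n]\times[1,m])$ with $x_1<\dots<x_k$.
\begin{itemize}
\item {\bf Model 1.} $L^{(1)}(n,m)$ is the largest length of such a sequence with $y_1<\dots<y_k$.
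\item {\bf Model 2.} $L^{(2)}(n,m)$ is the largest length of such a sequence with $y_1\le\dots\le y_k$.
\end{itemize}
Non-integer coordinates are always rounded down. The following result is due to Sepp\"al\"ainen, in \cite{Sep97} for Model 1 and in \cite{Sep98} for Model 2. In this form it is Theorem 1 of Basdevant, Enriquez, Gerin and Gou\'er\'e \cite{BEGG}.

\begin{theo}\label{th:LLN}
Let $a,b>0$. Almost surely,
\begin{align*}
\lim_{N\to\infty}\frac{L^{(1)}(aN,bN)}{N}&=
\begin{cases}
\dfrac{\sqrt p\,\bigl(2\sqrt{ab}-(a+b)\sqrt p\bigr)}{1-p}&\text{if } p<\min\{a/b,b/a\},\\[2mm]
\min\{a,b\}&\text{otherwise,}
\end{cases}\\[1mm]
\lim_{N\to\infty}\frac{L^{(2)}(aN,bN)}{N}&=
\begin{cases}
2\sqrt{abp(1-p)}+(a-b)p&\text{if } p<a/(a+b),\\
a&\text{otherwise.}
\end{cases}
\end{align*}
\end{theo}

Apart from the asymptotic analysis of exact formulas \cite{Joh}, the proofs that we know start from a stationary version of the model. This gives the upper bound quickly. The work lies in the lower bound, for which there are two routes.

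The first route constructs a limit shape by subadditivity, derives a variational equation for it, and solves this equation by convex duality. It is the route of \cite{Sep97,Sep98}, of Ciech and Georgiou \cite{CiG} for Model 1, and of the queueing approach to Model 2 (see Martin \cite{Mar}).

The second route is that of \cite{BEGG}, adapted from Rolla, Sidoravicius, Surgailis and Vares \cite{RSSV}. It gives the most elementary proof known to us. One shows that an optimal path of the stationary model collects few sources and sinks, by an exponential estimate for each point at which the path might leave the axes, followed by a union bound. Superadditivity then gives almost sure convergence. The flat cases (``otherwise'' in Theorem \ref{th:LLN}) need a separate greedy construction.

We keep the stationary model and replace all these further steps by Lemma \ref{lem:three}, a deterministic inequality with a proof of a few lines. It bounds $L^{(i)}(n,m)$ from below in terms of three quantities whose almost sure limits are given by stationarity. We never need to know in advance that $L^{(i)}(aN,bN)/N$ converges, and we never estimate $L^{(i)}$ in a box of another shape. The only outside tools are the strong law of large numbers, Hoeffding's inequality for a binomial variable, and the Borel--Cantelli lemma.

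Several ingredients are borrowed. The stationary boundaries and their local balance (Theorem \ref{th:stat} and Lemma \ref{lem:balance}) are those of \cite{BEGG}. We reprove them from the last-passage recursion, as is done in \cite{CiG} for Model 1. Controlling the point where an optimal path leaves the axes by a change of boundary intensity is an idea of Cator and Groeneboom (\cite{CG06}, Section 4; see also \cite{BCS}), who used it to study fluctuations. Replacing a stationary boundary by its mean is also a known device (see \cite{Sep17}, Section 2). Finally, differentiability plays the same part below as in the G\"artner--Ellis lower bound. Our contribution is to reduce the comparison to Lemma \ref{lem:three}, and to observe that this inequality yields the whole lower bound, flat cases included.

Section \ref{sec:rec} is deterministic, Section \ref{sec:stat} treats the stationary model, and Section \ref{sec:LLN} proves Theorem \ref{th:LLN} and deduces $c=2$. The classification of stationary measures on $\Z$, an independent result of \cite{BEGG}, is not considered here.

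\section{Discrete Hammersley's processes with boundary values}\label{sec:rec}

Theorem \ref{th:LLN} is obvious for $p\in\{0,1\}$, so we assume $0<p<1$ and put $q=1-p$. We write $\xi(x,y)$ for the indicator of $(x,y)\in\xi$, and we drop the superscript $(i)$ in statements which hold for both models.

Let $\partial=\{(x,y)\in\Z_+^2:\ xy=0\}$ be the union of the two axes. Given $f:\partial\to\R$, define $G^f$ on $\Z_+^2$ by $G^f=f$ on $\partial$ and, for $x,y\ge1$,
\begin{equation}\label{eq:rec}
G^f(x,y)=
\begin{cases}
\max\{G^f(x,y-1),\ G^f(x-1,y),\ G^f(x-1,y-1)+\xi(x,y)\}&\text{(Model 1)},\\
\max\{G^f(x,y-1),\ G^f(x-1,y)+\xi(x,y)\}&\text{(Model 2)}.
\end{cases}
\end{equation}
For $f=0$ we get $G^0=L$. Indeed, an admissible sequence in $[1,x]\times[1,y]$ which does not end at $(x,y)$ avoids row $y$ or column $x$. If $(x,y)\in\xi$, the sequences which end there are obtained by appending this point to an admissible sequence in $[1,x-1]\times[1,y-1]$ (Model 1) or in $[1,x-1]\times[1,y]$ (Model 2).

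The recursion only takes maxima and adds numbers which do not depend on $f$. Hence, by induction on $n+m$,
\begin{equation}\label{eq:max}
G^f(n,m)=\max_{z\in\partial_{n,m}}\{f(z)+c_z\},\qquad \partial_{n,m}:=\partial\cap([0,n]\times[0,m]),
\end{equation}
where the $c_z\in\Z_+\cup\{-\infty\}$ depend on $\xi,n,m$ but not on $f$. In particular $L(n,m)=\max_z c_z$, and
\begin{equation}\label{eq:compare}
L\le G^f\ \text{ if } f\ge0,\qquad\qquad |G^f(n,m)-G^g(n,m)|\le\max_{\partial_{n,m}}|f-g|.
\end{equation}

We write $\Lambda^{\alpha,\beta}$ for $G^f$ when the boundary condition is linear, $f(x,y)=\alpha x+\beta y$.

\begin{lem}[Three boundary conditions]\label{lem:three}
Fix $\xi,n,m$ and set $\Lambda_k=\Lambda^{\alpha_k,\beta_k}(n,m)$ for $k=0,1,2$, where $\alpha_0\ge\alpha_1$ and $0\le\beta_1<\beta_2$. If $\Lambda_0<\Lambda_1$, then
$$
L(n,m)\ \ge\ \Lambda_1-\beta_1\,\frac{\Lambda_2-\Lambda_1}{\beta_2-\beta_1}.
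$$
\end{lem}

\begin{proof}
Let $z$ achieve the maximum in \eqref{eq:max} for $\Lambda_1$. If $z=(x,0)$, then $\Lambda_1=\alpha_1x+c_z\le\alpha_0x+c_z\le\Lambda_0$, which is excluded. So $z=(0,y)$ for some $y$, and
$$
L(n,m)\ge c_z=\Lambda_1-\beta_1y,\qquad\qquad \Lambda_2\ge\beta_2y+c_z=\Lambda_1+(\beta_2-\beta_1)y.
$$
The second inequality bounds $y$ from above. Insert this bound in the first.
\end{proof}

\section{Random sources and sinks}\label{sec:stat}

We now compute the growth rate of $\Lambda^{\alpha,\beta}$ along a curve of parameters. Define an interval $I$ and, for $\beta\in I$, a law $\nu$ on $\Z_+$ with mean $\beta$ and a number $\alpha(\beta)\in(0,1]$:
$$
\begin{array}{llll}
\text{\bf Model 1:}\quad & I=[0,1),\quad & \nu=\Ber(\beta), & \alpha(\beta)=\dfrac{p(1-\beta)}{p+q\beta};\\[4mm]
\text{\bf Model 2:} & I=[0,\infty),\quad & \nu(k)=\dfrac{\beta^k}{(1+\beta)^{k+1}},\quad & \alpha(\beta)=\dfrac{p(1+\beta)}{p+\beta}.
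\end{array}
$$
In both models $\nu$ is the point mass at $0$ when $\beta=0$, and the function $\alpha(\cdot)$ is decreasing.

\begin{theo}[Stationarity, \cite{BEGG}]\label{th:stat}
Let $\beta\in I$ and $\alpha=\alpha(\beta)$. Take sources $X_1,X_2,\dots$ with law $\Ber(\alpha)$ and sinks $Y_1,Y_2,\dots$ with law $\nu$, independent of each other and of $\xi$. Set
$$
f(x,0)=X_1+\dots+X_x,\qquad f(0,y)=Y_1+\dots+Y_y.
$$
Then, for all $n,m$, the variable $B(n,m):=G^f(n,m)-f(0,m)$ is $\mathrm{Binomial}(n,\alpha)$.
\end{theo}

Before the proof, we derive the consequence that we need. Hoeffding's inequality gives $\mathbb P(|B(n,m)-n\alpha|\ge\eps n)\le2e^{-2\eps^2n}$, so $B(aN,bN)/N\to a\alpha$ a.s.\ by Borel--Cantelli. By the strong law of large numbers for $(X_x)$ and $(Y_y)$,
$$
\max_{(x,y)\in\partial_{aN,bN}}|f(x,y)-\alpha x-\beta y|=o(N)\qquad\text{a.s.}
$$
Thus $G^f(aN,bN)/N\to a\alpha+b\beta$, and by \eqref{eq:compare} we may replace $f$ by $\alpha x+\beta y$. For every $\beta\in I$ we obtain
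\begin{equation}\label{eq:linear}
\frac1N\,\Lambda^{\alpha(\beta),\beta}(aN,bN)\ \xrightarrow[N\to\infty]{\text{a.s.}}\ \phi(\beta):=a\,\alpha(\beta)+b\beta .
\end{equation}

To prove Theorem \ref{th:stat}, consider the unit square with top right corner $(x,y)$. Let $X,Y,X',Y'$ be the increments of $G^f$ along its bottom, left, top and right sides, oriented rightwards or upwards. Subtracting $G^f(x-1,y-1)$ from \eqref{eq:rec} gives
\begin{equation}\label{eq:local}
(X',Y')=(D-Y,\,D-X),\qquad
D=\begin{cases}
\max\{X,\,Y,\,\xi(x,y)\}&\text{(Model 1)},\\
\max\{X,\,Y+\xi(x,y)\}&\text{(Model 2)}.
\end{cases}
\end{equation}

\begin{lem}[Local balance, \cite{BEGG}]\label{lem:balance}
If $(X,Y)$ has law $\Ber(\alpha)\otimes\nu$ and is independent of $\xi(x,y)$, then $(X',Y')$ has law $\Ber(\alpha)\otimes\nu$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:balance}]
We view \eqref{eq:local} as one step of a Markov chain and check detailed balance.

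\smallskip
\noindent{\bf Model 1.} The only changes of state are $(0,0)\to(1,1)$, with probability $p$, and $(1,1)\to(0,0)$, with probability $1$. Detailed balance reads $p(1-\alpha)(1-\beta)=\alpha\beta$. This holds because $1-\alpha=\beta/(p+q\beta)$.

\smallskip
\noindent{\bf Model 2.} The only changes of state are $(0,k)\to(1,k+1)$, with probability $p$, and $(1,k+1)\to(0,k)$, with probability $q$, for $k\ge0$. Since $\nu(k+1)=\nu(k)\beta/(1+\beta)$, detailed balance reads $p(1-\alpha)(1+\beta)=q\alpha\beta$. This holds because $1-\alpha=q\beta/(p+\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stat}]
Keep a list with one horizontal increment for each column and one vertical increment for each row, starting from $(X_1,\dots,X_n,Y_1,\dots,Y_m)$. Visit the sites of $[1,n]\times[1,m]$ row by row from the bottom, each row from left to right. On reaching $(x,y)$, the entries of column $x$ and row $y$ are the $X$ and $Y$ of \eqref{eq:local}. Replace them by $X'$ and $Y'$.

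The variable $\xi(x,y)$ has not been used before, so it is independent of the current list. By Lemma \ref{lem:balance}, each step therefore preserves the law $\Ber(\alpha)^{\otimes n}\otimes\nu^{\otimes m}$ of the list. At the end, the first $n$ entries are the increments $G^f(x,m)-G^f(x-1,m)$, and their sum is $B(n,m)$.
\end{proof}

\section{The Law of Large Numbers}\label{sec:LLN}

We show that $L(aN,bN)/N$ converges to the minimum of the function $\phi$ of \eqref{eq:linear}.

\begin{proof}[Proof of Theorem \ref{th:LLN}]
We first identify this minimum.

\medskip
\noindent{\bf Model 1. The minimum.} By symmetry we may assume $a\le b$. With $t=p+q\beta\in[p,1)$,
$$
\phi=\frac1q\Bigl(\frac{ap}{t}+bt-(a+b)p\Bigr).
$$
If $p<a/b$, the minimum is attained at $t=\sqrt{ap/b}\in(p,1)$ and equals $\bigl(2\sqrt{abp}-(a+b)p\bigr)/q$. Otherwise it is attained at $t=p$ and equals $a$.

\medskip
\noindent{\bf Model 2. The minimum.} With $t=p+\beta\in[p,\infty)$,
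$$
\phi=\frac{apq}{t}+bt+(a-b)p.
$$
If $p<a/(a+b)$, the minimum is attained at $t=\sqrt{apq/b}>p$ and equals $2\sqrt{abpq}+(a-b)p$. Otherwise it is attained at $t=p$ and equals $a$.

\medskip
In every case $\phi$ is smooth and strictly convex, it has a unique minimizer $\beta_0\in I$, and $\phi(\beta_0)$ is the limit announced in the theorem. Moreover, either $\beta_0=0$ or $\beta_0$ is interior to $I$, so that
\begin{equation}\label{eq:crit}
\beta_0\,\phi'(\beta_0)=0.
\end{equation}

\medskip
\noindent{\bf Models 1 and 2. Upper bound.} By \eqref{eq:compare} we have $L\le\Lambda^{\alpha(\beta_0),\beta_0}$. Hence \eqref{eq:linear} gives $\limsup_N L(aN,bN)/N\le\phi(\beta_0)$ a.s.

\medskip
\noindent{\bf Models 1 and 2. Lower bound.} Let $\eps>0$ be such that $\beta_0+2\eps\in I$. For $k=0,1,2$, set
$$
\beta_k=\beta_0+k\eps,\qquad \alpha_k=\alpha(\beta_k),\qquad \Lambda_k=\Lambda^{\alpha_k,\beta_k}(aN,bN).
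$$
Then $\alpha_0\ge\alpha_1$, and $\Lambda_k/N\to\phi(\beta_k)$ a.s.\ by \eqref{eq:linear}. As $\phi(\beta_0)<\phi(\beta_1)$, almost surely $\Lambda_0<\Lambda_1$ for all large $N$. Lemma \ref{lem:three} applies and yields
$$
\liminf_{N\to\infty}\frac{L(aN,bN)}{N}\ \ge\ \phi(\beta_1)-\beta_1\,\frac{\phi(\beta_2)-\phi(\beta_1)}{\eps}\qquad\text{a.s.}
$$
Let $\eps\to0$ along a sequence. The right-hand side tends to $\phi(\beta_0)-\beta_0\phi'(\beta_0)$, which equals $\phi(\beta_0)$ by \eqref{eq:crit}.
\end{proof}

\subsection*{The value of Ulam's constant}

The discretization argument of \cite{BEGG} now gives $c=2$, and we recall it for completeness. Let $\ell(s)$ be the length of the longest increasing sequence of points of a unit Poisson process in $[0,s]^2$. Cut the quadrant into squares of side $h$. The squares which contain a point form a set $\xi$ with $p=1-e^{-h^2}$, and $\ell(s)\ge L^{(1)}(s/h,s/h)$. By Theorem \ref{th:LLN}, almost surely,
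$$
\liminf_{s\to\infty}\frac{\ell(s)}{s}\ \ge\ \frac{2\sqrt p}{h(1+\sqrt p)},
$$
and the right-hand side tends to $2$ as $h\to0$.

Conversely, fix $s$ and take $h=s/k$. The number $\beta=\sqrt p/(1+\sqrt p)$ satisfies $\alpha(\beta)=\beta\le h$. So \eqref{eq:compare} and Theorem \ref{th:stat} give $\E[L^{(1)}(k,k)]\le 2k\beta\le2s$. Almost surely, for large $k$ the Poisson points of $[0,s]^2$ lie in distinct rows and columns of the grid, and then $L^{(1)}(k,k)=\ell(s)$. By Fatou's lemma, $\E[\ell(s)]\le2s$. Together, the two bounds show that $\ell(s)/s\to2$ in $L^1$.

\end{document}
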